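\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Pro}{\mathbb P^1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ddc}{\mathrm{dd^c}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathrm E}
\newcommand{\J}{\mathrm J}
\newcommand{\M}{\mathrm M}
\newcommand{\Ent}{\mathrm H}
\newcommand{\vtriv}{v_{\mathrm{triv}}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

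\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{subsection}

\begin{document}

\title{Multiplier ideals, entropy and the cscK problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mesquita-Piccione: a K\"ahler class that is uniformly K-stable over the non-Archimedean potentials of finite energy contains a unique constant scalar curvature K\"ahler metric. The proof compares bounded potentials with smooth rays attached to multiplier ideals. It uses neither maximal geodesic rays nor the metric completion of the space of K\"ahler potentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

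\subsection*{The problem}

Let $(X,\omega)$ be a compact K\"ahler manifold and $\alpha\doteq[\omega]$. The Yau--Tian--Donaldson problem is to decide, from the degenerations of $(X,\alpha)$, whether $\alpha$ contains a K\"ahler metric of constant scalar curvature (a cscK metric).

For projective manifolds, Chi Li \cite{Li22} found a sufficient condition in terms of non-Archimedean potentials. Mesquita-Piccione \cite{MP24} gave it a meaning for every K\"ahler class. He constructed a compact space $X^\beth$, a set $\cE^1(\alpha)$ of functions of finite energy on it, and functionals $\M_\alpha$ and $\J_\alpha$ on that set. The pair $(X,\alpha)$ is \emph{uniformly K-stable over $\cE^1$} when $\M_\alpha\ge\delta\J_\alpha$ for some $\delta>0$. Our purpose is to give a simpler proof of his main theorem.

\begin{theorema}[\cite{MP24}]\label{thmA}
Let $\alpha$ be a K\"ahler class on a compact complex manifold $X$. If $(X,\alpha)$ is uniformly K-stable over $\cE^1$, there is exactly one cscK metric in $\alpha$.
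\end{theorema}

\subsection*{The variational approach}

By the work of Chen--Cheng \cite{CC21}, it suffices to show that the Mabuchi functional $\M_\omega$ is coercive on the space $\cH(\omega)$ of K\"ahler potentials. Following \cite{BBJ21,Li22}, the proof in \cite{MP24} does this in four stages.
\begin{enumerate}
\item If coercivity fails, there is a destabilizing geodesic ray in the completion of $\cH(\omega)$. This rests on the compactness theorem of \cite{BBEGZ19} and on the extension of $\M_\omega$ to the completion.
\item Elements of $\cE^1(\alpha)$ correspond to \emph{maximal} geodesic rays. This requires the valuative description of singularities of psh rays, and a homogeneous Monge--Amp\`ere equation on each test configuration.
\item Destabilizing rays are maximal, by a theorem of Chi Li.
\item The slope formulas known for test configurations extend to maximal rays, through H\"older estimates for mixed energies. For the entropy this gives an inequality.
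\end{enumerate}

\subsection*{Strategy and main results}

We replace these four stages with one estimate between bounded potentials, and obtain the following statement.

\begin{theorema}\label{thmB}
Let $\lambda\ge0$, and assume that $\M_\omega-\lambda\J_\omega$ is not bounded below on $\cH(\omega)$. Then some $\varphi\in\cE^1(\alpha)$ satisfies $\J_\alpha(\varphi)=1$ and $\M_\alpha(\varphi)\le\lambda$.
\end{theorema}

Join $0$ by geodesic segments to potentials along which $\M_\omega-\lambda\J_\omega\to-\infty$, and let $U$ be an $L^1_{\mathrm{loc}}$ limit of these segments. We do not need $U$ to be a geodesic, and we never evaluate a functional on it. It serves to produce the multiplier ideals $\cJ(mU)$. These define test configurations $\varphi_m$, which come with smooth rays $w_t$ and decrease along the powers of $2$. The function $\varphi$ is their limit.

To estimate $\varphi_m$, we compare $w_t$ with the point $u$ at time $t$ of one of the segments. Up to a constant, $u$ lies below $w_t$. Since the entropy of $u$ is $O(t)$, Jensen's inequality shows that their Monge--Amp\`ere energies differ by $O(t/m)$. The Cauchy--Schwarz inequality then controls the remaining terms of the Mabuchi functional. The slopes along $w_t$ are given by Stokes' formula, and the outcome is
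\[
-1\le\E_\alpha(\varphi_m)\le-1+\frac Cm,\qquad
\M_\alpha^{\cY}(\varphi_m)\le\lambda+\frac{C_\cY}{\sqrt m}.
\]
Here $\M_\alpha^\cY$ is the Mabuchi functional with its entropy term truncated at a test configuration $\cY$. Since $\M_\alpha=\sup_\cY\M^\cY_\alpha$, letting $m\to\infty$ proves Theorem~\ref{thmB}.

From \cite{MP24} we take only the framework needed to state Theorem~\ref{thmA}. Apart from standard pluripotential theory, $L^2$ theory and resolution of singularities, we quote three results, stated in Section~\ref{sec:inputs}: the Chen--Cheng theorem, the convexity of $\M_\omega$ between smooth potentials, and the uniform Skoda theorem.

\subsection*{Chi Li's result and later work}

The closest earlier arguments are those of \cite{Li22,MP24}, and the main ingredients below have precedents. Geodesic segments are used to detect instability in \cite{DH17,BBJ21}, and the passage from a ray to its multiplier ideals is due to \cite{BBJ21}. Playing the integrability that defines $\cJ(mU)$ against the entropy is the idea behind Chi Li's maximality theorem \cite[Theorem~1.2]{Li22}. The same inequality underlies the quantized entropy of Darvas--Zhang \cite{DZ25}, and related estimates of order $1/m$ appear in \cite{DZ26}. Testing the entropy against truncated log discrepancies is done in \cite{Li22,MP24}. Lemma~\ref{lem:compare} is an elementary case of estimates of the type found in \cite{BBGZ13}, Lemma~\ref{lem:slope} is from \cite{SD18,DR17}, and Proposition~\ref{prop:demailly} is Demailly's construction \cite{Dem92}. Our contribution is the direct comparison at finite time, which makes stages (1)--(4) unnecessary.

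Stronger theorems are now known. Mesquita-Piccione and Witt Nystr\"om \cite{MPWN25} weakened the hypothesis to uniform K-stability for models, and Trusiani \cite{Tru26a,Tru26b} weakened it to uniform K-stability. In the K\"ahler case these results build on \cite{MP24}. Boucksom--Jonsson \cite{BJ25,BJ26} and Darvas--Zhang \cite{DZ25} proved necessary and sufficient conditions, in both cases using Chi Li's maximality theorem. We do not reprove these refinements.

\subsection*{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:na} defines the objects in Theorem~\ref{thmA}.
\item Section~\ref{sec:complex} contains the estimates for bounded potentials and smooth rays.
\item Section~\ref{sec:csck} proves Theorems~\ref{thmB} and~\ref{thmA}.
\item Appendix~\ref{apx} proves the form of Demailly's approximation that we use.
\end{itemize}

\section*{Notations and Conventions}

The manifold $X$ is connected, of dimension $n\ge1$. We set $\ddc\doteq\frac i{2\pi}\partial\bar\partial$, so that $\Ric(\omega)\doteq-\ddc\log\omega^n$ represents $c_1(X)$, and
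\[
V\doteq\alpha^n,\qquad \mu\doteq V^{-1}\omega^n,\qquad \eta\doteq-\Ric(\omega),\qquad \underline s\doteq-nV^{-1}[\eta]\cdot\alpha^{n-1}.
\]
We write $\omega_u\doteq\omega+\ddc u$, and $\cH(\omega)$ is the set of smooth $u$ with $\omega_u>0$. Pullbacks of forms, classes and divisors are left implicit.

The coordinate on $\C\subseteq\Pro$ is $\tau$, the unit disc is $\D$, and $t\doteq-\log|\tau|^2$. An $S^1$-invariant function $F$ on $X\times\D^*$ is identified with the ray $(f_t)_{t>0}$ of its restrictions to the fibres. The multiplier ideal $\cJ(U)$ of a quasi-psh function $U$ consists of the holomorphic germs $\sigma$ for which $|\sigma|^2e^{-U}$ is locally integrable. The letter $C$ denotes a positive constant that may change from line to line.

\section{Non-Archimedean functionals}\label{sec:na}

We recall the setting of \cite{MP24}.

\subsection{Test configurations and PL functions}

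The space $X^\beth$ consists of the maps $v$ from coherent ideals of $X$ to $[0,+\infty]$ such that
\[
v(IJ)=v(I)+v(J),\quad v(I+J)=\min\{v(I),v(J)\},\quad v(\cO_X)=0,\quad v(0)=+\infty.
\]
It is compact for pointwise convergence. The point $\vtriv$ vanishes on all nonzero ideals.

A \emph{flag ideal} is a $\C^*$-invariant coherent ideal $\ia=\sum_{k\ge0}\ia_k\tau^k$ on $X\times\Pro$ that is trivial outside $X\times\{0\}$. It defines a continuous function
\[
\varphi_\ia(v)\doteq-\min_k\{v(\ia_k)+k\}\le0.
\]
The map $\ia\mapsto\varphi_\ia$ is increasing and turns products into sums. The $\Q$-span of its image is denoted by $\PL$.

By a \emph{test configuration} we mean a compact K\"ahler manifold $\cX$ with a $\C^*$-equivariant modification $\cX\to X\times\Pro$ that is an isomorphism over $\tau\ne0$, and whose central fibre $\cX_0=\sum b_iE_i$ has simple normal crossing support. By equivariant resolution \cite{BM97}, every test configuration is dominated by a sequence of smooth blow-ups of $X\times\Pro$, on which any given flag ideal may be assumed invertible.

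A $\Q$-divisor $D=\sum d_iE_i$ is called \emph{vertical}. Vertical divisors, up to pullback, are identified linearly with PL functions by a map $D\mapsto\varphi_D$. One has $\varphi_\ia=\varphi_{-G}$ when $\ia\cdot\cO_\cX=\cO_\cX(-G)$. The value of $\varphi_D$ at the point of $X^\beth$ defined by $E_i$ is $d_i/b_i$.

\subsection{The energy pairing}

We write $\varphi_D\in\PL\cap\PSH(\alpha)$ if $\alpha+D$ is nef relative to $\Pro$, and $\varphi_D\in\cH(\alpha)$ if it is relatively K\"ahler on some test configuration. Each sequence of blow-ups as above carries a relatively K\"ahler class of this form. The set $\PSH(\alpha)$ consists of the limits $\varphi\not\equiv-\infty$ of decreasing nets in $\PL\cap\PSH(\alpha)$.

For real $(1,1)$-classes $\beta_i$ on $X$ and vertical divisors $D_i$ on $\cX$, the \emph{energy pairing} is the intersection number
\[
(\beta_0,\varphi_{D_0})\cdots(\beta_n,\varphi_{D_n})\doteq(\beta_0+D_0)\cdots(\beta_n+D_n).
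\]
For K\"ahler classes $\alpha_i$ and $\varphi_i\in\PSH(\alpha_i)$, it is extended by
\begin{equation}\label{eq:inf}
(\alpha_0,\varphi_0)\cdots(\alpha_n,\varphi_n)\doteq\inf\bigl\{(\alpha_0,\psi_0)\cdots(\alpha_n,\psi_n)\bigm\vert\psi_i\in\cH(\alpha_i),\ \psi_i\ge\varphi_i\bigr\}.
\end{equation}
The Monge--Amp\`ere energy and the space of finite energy potentials are
\[
\E_\alpha(\varphi)\doteq\frac{(\alpha,\varphi)^{n+1}}{(n+1)V},\qquad
\cE^1(\alpha)\doteq\{\varphi\in\PSH(\alpha)\mid\E_\alpha(\varphi)>-\infty\}.
\]
A pair $(\beta,\psi)$ with $\psi\in\PL$ is a difference of two pairs $(\alpha',\psi')$ with $\alpha'$ K\"ahler and $\psi'\in\cH(\alpha')$. For $\varphi\in\cE^1(\alpha)$, the real number $(\beta,\psi)\cdot(\alpha,\varphi)^n$ is then defined by linearity. The Radon probability measure $\MA_\alpha(\varphi)$ is given by $\int\psi\MA_\alpha(\varphi)=V^{-1}(0,\psi)\cdot(\alpha,\varphi)^n$, and
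\[
\E_\alpha^{[\eta]}(\varphi)\doteq V^{-1}([\eta],0)\cdot(\alpha,\varphi)^n,\qquad
\J_\alpha(\varphi)\doteq V^{-1}(\alpha,\varphi)\cdot(\alpha,0)^n-\E_\alpha(\varphi).
\]
When $\varphi$ is PL, the projection formula gives
\begin{equation}\label{eq:Jna}
\J_\alpha(\varphi)=\varphi(\vtriv)-\E_\alpha(\varphi).
\end{equation}

\subsection{The Mabuchi functional}

For a test configuration $\cY$, put
\[
K^{\log}_\cY\doteq K_{\cY/X\times\Pro}+\cY_{0,\mathrm{red}}-\cY_0,\qquad A_\cY\doteq\varphi_{K_\cY^{\log}}.
\]
The function $A_\cY$ is the log discrepancy composed with the retraction onto the dual complex of $\cY$. The log discrepancy $A_X\colon X^\beth\to[0,+\infty]$ is the supremum of the increasing net $(A_\cY)_\cY$. On $\cE^1(\alpha)$ we set
\[
\M_\alpha\doteq\underline s\,\E_\alpha+\E_\alpha^{[\eta]}+\int A_X\MA_\alpha,\qquad
\M^\cY_\alpha\doteq\underline s\,\E_\alpha+\E_\alpha^{[\eta]}+\int A_\cY\MA_\alpha.
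\]
Monotone convergence for Radon measures gives
\begin{equation}\label{eq:sup}
\M_\alpha=\sup_\cY\M_\alpha^\cY.
\end{equation}

\begin{defi}
The pair $(X,\alpha)$ is \emph{uniformly K-stable over $\cE^1$} if, for some $\delta>0$, the inequality $\M_\alpha\ge\delta\J_\alpha$ holds on all of $\cE^1(\alpha)$.
\end{defi}

We need just one property of these functionals.

\begin{lemma}\label{lem:dini}
Let $(\varphi_m)$ be a sequence in $\PL\cap\PSH(\alpha)$ decreasing to $\varphi\not\equiv-\infty$. Then $\E_\alpha(\varphi_m)\to\E_\alpha(\varphi)$. If $\varphi\in\cE^1(\alpha)$, then also $\J_\alpha(\varphi_m)\to\J_\alpha(\varphi)$ and $\M^\cY_\alpha(\varphi_m)\to\M^\cY_\alpha(\varphi)$ for each $\cY$.
\end{lemma}

\begin{proof}
By linearity, it suffices to show that \eqref{eq:inf} is the limit of the intersection numbers along sequences $\varphi_{i,m}\searrow\varphi_i$ in $\PL\cap\PSH(\alpha_i)$. These numbers are increasing in each function, because an effective vertical divisor has nonnegative intersection with $n$ relatively nef classes.

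If $\psi_i\ge\varphi_i$ is continuous and $\varepsilon\in\Q_{>0}$, compactness of $X^\beth$ gives $\varphi_{i,m}\le\psi_i+\varepsilon$ for large $m$. So the limit is at most the infimum. Conversely, fix $m$ and choose $\psi_i\in\cH(\alpha_i)$ with $\psi_i\ge\varphi_{i,m}$, relatively K\"ahler on a test configuration that carries $\varphi_{i,m}$. The functions $(1-\varepsilon)\varphi_{i,m}+\varepsilon\psi_i$ are admissible in \eqref{eq:inf}, and $\varepsilon\to0$ gives the other inequality.
\end{proof}

\section{Bounded potentials and smooth rays}\label{sec:complex}

\subsection{Comparing two potentials}

For a bounded $\omega$-psh function $u$, put $\MA(u)\doteq V^{-1}\omega_u^n$ and
\[
\E_\omega(u)\doteq\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j},\qquad
\E^\eta_\omega(u)\doteq\frac1V\sum_{j=0}^{n-1}\int_Xu\,\eta\wedge\omega_u^j\wedge\omega^{n-1-j}.
\]
When $\MA(u)=p\mu$ with $p$ bounded, the entropy is $\Ent_\mu(u)\doteq\int p\log p\dd\mu\ge0$. We set
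\[
\M_\omega\doteq\underline s\,\E_\omega+\E_\omega^\eta+\Ent_\mu,\qquad
\J_\omega(u)\doteq\int_Xu\dd\mu-\E_\omega(u).
\]
The functionals $\underline s\,\E_\omega+\E^\eta_\omega$, $\Ent_\mu$ and $\J_\omega$ are unchanged when a constant is added to $u$.

Let $w$ be a second bounded $\omega$-psh function and $T\doteq V^{-1}\sum_{j=0}^{n-1}\omega_u^j\wedge\omega_w^{n-1-j}$. Integration by parts gives the standard formulas (see \cite{GZ17})
\begin{gather}
\E_\omega(w)-\E_\omega(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_X(w-u)\,\omega_u^j\wedge\omega_w^{n-j}\le\int_X(w-u)\MA(u),\label{eq:E}\\
\E^\eta_\omega(w)-\E^\eta_\omega(u)=\int_X(w-u)\,\eta\wedge T,\qquad \MA(w)-\MA(u)=\ddc(w-u)\wedge T.\label{eq:T}
\end{gather}
In particular $\E_\omega$ is increasing. Since $\pm\eta\le C\omega$, the definitions show that
\begin{equation}\label{eq:neg}
\int_X(-u)\MA(u)\le(n+1)|\E_\omega(u)|,\qquad|\E^\eta_\omega(u)|\le C|\E_\omega(u)|\qquad\text{if }u\le0.
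\end{equation}
For bounded $g$, Jensen's inequality applied to $e^g/p$ and the measure $\MA(u)$ gives
\begin{equation}\label{eq:jensen}
\int_Xg\MA(u)\le\Ent_\mu(u)+\log\int_Xe^g\dd\mu.
\end{equation}

\begin{lemma}\label{lem:compare}
Let $u\le w\le0$ be bounded $\omega$-psh functions and $\gamma\doteq\E_\omega(w)-\E_\omega(u)$. Let $f$ be a smooth function and $\Omega$ a closed $(1,1)$-form with $\pm\ddc f\le\Omega$. Then, with $C$ depending only on $(X,\omega)$,
\begin{align*}
\Bigl|\int_Xf\bigl(\MA(w)-\MA(u)\bigr)\Bigr|^2&\le C\gamma\,\sup|f|\,\bigl([\Omega]\cdot\alpha^{n-1}\bigr),\\
|\E^\eta_\omega(w)-\E^\eta_\omega(u)|^2&\le C\gamma\,|\E_\omega(u)|.
\end{align*}
\end{lemma}

\begin{proof}
Put $h\doteq w-u\ge0$. The form $Q(a,b)\doteq-\int_Xa\,\ddc b\wedge T$ is symmetric and positive semidefinite on differences of bounded quasi-psh functions. All terms of the sum in \eqref{eq:E} are nonnegative, so
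\[
Q(h,h)=\int_Xh\bigl(\MA(u)-\MA(w)\bigr)\le(n+1)\gamma,\qquad\int_Xh\,\omega_w\wedge T\le(n+1)\gamma.
\]
The first integral in the statement is $-Q(f,h)$, and
\[
Q(f,f)\le\sup|f|\int_X\Omega\wedge T=nV^{-1}\sup|f|\,\bigl([\Omega]\cdot\alpha^{n-1}\bigr).
\]
The Cauchy--Schwarz inequality gives the first estimate.

For the second, \eqref{eq:T} and $\omega=\omega_w-\ddc w$ give
\[
|\E^\eta_\omega(w)-\E^\eta_\omega(u)|\le C\int_Xh\,\omega\wedge T\le C\bigl((n+1)\gamma+Q(h,w)\bigr).
\]
The function $z\doteq(u+w)/2$ satisfies $u\le z\le w$ and $\omega_w\wedge T\le2^n\MA(z)$. Hence, by \eqref{eq:neg},
\[
Q(w,w)\le\int_X(-w)\,\omega_w\wedge T\le2^n\int_X(-z)\MA(z)\le2^n(n+1)|\E_\omega(u)|.
\]
We conclude by Cauchy--Schwarz and the inequality $\gamma\le|\E_\omega(u)|$.
\end{proof}

\subsection{Slopes of smooth rays}

A smooth $S^1$-invariant function $F$ on $X\times\D^*$ is \emph{compatible} with a vertical divisor $D=\sum d_iE_i$ on $\cX$ if $F+\sum d_i\log|z_i|^2$ extends smoothly across $\cX_0$, where the $z_i$ are local equations of the $E_i$. This property is preserved by passing to a higher test configuration. Every $D$ admits such a function: average $-\sum d_i\log\|s_{E_i}\|^2$ over $S^1$, where $s_{E_i}$ is the canonical section of $\cO(E_i)$ and the metrics are smooth.

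Multiply $F$ by a cutoff function of $|\tau|$, with values in $[0,1]$, equal to $1$ near $0$ and compactly supported in $\D$. By the Poincar\'e--Lelong formula, $\ddc F$ then extends from $\tau\neq0$ to a smooth form on $\cX$ in the class of $D$.

For smooth functions $f_i$ and closed $(1,1)$-forms $\theta_i$ on $X$, write
\[
(\theta_0,f_0)\cdots(\theta_n,f_n)\doteq\sum_{i=0}^n\int_Xf_i\bigwedge_{j<i}\theta_j\wedge\bigwedge_{j>i}(\theta_j+\ddc f_j).
\]
Thus $(n+1)V\E_\omega(w)=(\omega,w)^{n+1}$, $V\E^\eta_\omega(w)=(\eta,0)\cdot(\omega,w)^n$ and $V\int f\MA(w)=(0,f)\cdot(\omega,w)^n$.

\begin{lemma}\label{lem:slope}
If $F_i$ is compatible with $D_i$ for $i=0,\dots,n$, then
\[
\lim_{t\to\infty}\frac1t\,(\theta_0,f_{0,t})\cdots(\theta_n,f_{n,t})=([\theta_0],\varphi_{D_0})\cdots([\theta_n],\varphi_{D_n}).
\]
\end{lemma}

\begin{proof}
Cut off the $F_i$ as above, and let $\Theta_i$ be the smooth extension of $\theta_i+\ddc F_i$ to $\cX$. Since $\theta_0\wedge\dots\wedge\theta_n=0$ for degree reasons, over $\tau\ne0$ we have
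\[
\Theta_0\wedge\dots\wedge\Theta_n=\ddc\Bigl(\sum_iF_i\bigwedge_{j<i}\theta_j\wedge\bigwedge_{j>i}\Theta_j\Bigr).
\]
The fibre integral of the form in parentheses is $P(t)\doteq(\theta_0,f_{0,t})\cdots(\theta_n,f_{n,t})$. By Stokes' formula, $P'(t)$ is the integral of $\Theta_0\wedge\dots\wedge\Theta_n$ over $\{|\tau|^2\ge e^{-t}\}$. As $t\to\infty$ this tends to the stated intersection number.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $F$ be compatible with $K^{\log}_\cY$. There are a constant $C_\cY$ and a K\"ahler form $\Omega$ on $\cY$ such that $|f_t|\le C_\cY t$ and $\pm\ddc f_t\le\Omega|_{\cY_\tau}$ for $t\ge1$. Moreover,
\[
\int_1^\infty e^{-\varepsilon t}\int_Xe^{f_t}\dd\mu\dd t<\infty\qquad\text{for every }\varepsilon>0.
\]
\end{lemma}

\begin{proof}
The first bound holds because $-N\cY_0\le K^{\log}_\cY\le N\cY_0$ for large $N$, and the second because $\ddc F$ extends smoothly. Write $K_{\cY/X\times\Pro}=\sum a_iE_i$. Up to a constant, the double integral is the integral of $|\tau|^{2\varepsilon-2}e^F$ against a smooth volume form of $X\times\C$. In local coordinates adapted to $\cY_0$, its density is comparable to
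\[
\prod_i|z_i|^{(2\varepsilon-2)b_i}\,|z_i|^{-2(a_i+1-b_i)}\,|z_i|^{2a_i}=\prod_i|z_i|^{2\varepsilon b_i-2},
\]
which is integrable.
\end{proof}

\subsection{Rays attached to multiplier ideals}

The next statement is Demailly's approximation theorem in $S^1$-invariant form. It is proved in Appendix~\ref{apx}.

\begin{prop}\label{prop:demailly}
Let $U\le0$ be an $S^1$-invariant $\omega$-psh function on $X\times\D$ such that $e^{-mU}$ is locally integrable on $X\times\D^*$ for every $m\geq1$. Then $\ia_m\doteq\cJ(mU)$ extends trivially to a flag ideal, and $\ia_{2m}\subseteq\ia_m^2$. Moreover, there are an integer $m_0\ge0$, constants $c_m$, and smooth $S^1$-invariant functions $W_m$ on $X\times\D^*$ such that:
\begin{enumerate}[(i)]
\item $(m+m_0)\,\omega+\ddc W_m\ge0$;
\item $W_m$ is compatible with $-G_m$ whenever $\ia_m\cdot\cO_\cX=\cO_\cX(-G_m)$;
\item $mU-c_m\le W_m\le0$ for $t\ge1$;
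\item $\int_1^\infty e^{-t}\int_Xe^{W_{m,t}-mu_t}\dd\mu\dd t<\infty$.
\end{enumerate}
\end{prop}

\section{CscK metrics and K-stability over $\cE^1$}\label{sec:csck}

\subsection{Three results from K\"ahler geometry}\label{sec:inputs}

\begin{theorem}[\cite{CC21,BB17}]\label{thm:CC}
If $\M_\omega\ge\delta\J_\omega-C$ on $\cH(\omega)$ for some $\delta,C>0$, then $\alpha$ contains a unique cscK metric.
\end{theorem}

Existence is due to Chen--Cheng, and uniqueness modulo $\Aut^0(X)$ to Berman--Berndtsson. Coercivity rules out nonzero Hamiltonian Killing fields of a cscK metric, since the gradient flow of the Hamiltonian would leave $\M_\omega$ constant and make $\J_\omega$ unbounded. By the Matsushima--Lichnerowicz theorem, $\Aut^0(X)$ then fixes the metric.

For $u\in\cH(\omega)$ and $L>0$, the \emph{weak geodesic} $(u_t)_{0\le t\le L}$ from $0$ to $u$ is the largest $S^1$-invariant $\omega$-psh function on $X\times\{0<t<L\}$ whose boundary values are at most $0$ at $t=0$ and at most $u$ at $t=L$.

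\begin{theorem}[\cite{Che00,BB17}]\label{thm:BB}
The weak geodesic is continuous up to the boundary, satisfies $u_0=0$ and $u_L=u$, and has bounded Laplacian. On $[0,L]$, the function $\E_\omega(u_t)$ is affine and the function $\M_\omega(u_t)$ is convex.
\end{theorem}

\begin{theorem}[{\cite{Zer01,GZ07}; see also \cite{BBEGZ19}}]\label{thm:skoda}
For all $p,L>0$, the integral $\int_Xe^{-pu}\dd\mu$ is uniformly bounded on the set of bounded $\omega$-psh functions $u$ with $\sup u=0$ and $\E_\omega(u)\ge-L$.
\end{theorem}

We also use Hartogs' lemma: if $u^j\to u$ in $L^1(X)$, where all functions are $\omega$-psh, then $\sup(u^j-w)\to\sup(u-w)$ for every continuous $w$.

\subsection{A limit of geodesic segments}

\begin{lemma}\label{lem:limit}
Let $\lambda\ge0$, and assume that $\M_\omega-\lambda\J_\omega$ is not bounded below on $\cH(\omega)$. There is a function $U$ satisfying the hypotheses of Proposition~\ref{prop:demailly} with the following property. For almost every $t>0$, the function $u_t$ is the $L^1$ limit of bounded $\omega$-psh functions $u_t^j$ with bounded Laplacian such that
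\begin{equation}\label{eq:segments}
\sup_Xu^j_t=0,\qquad\E_\omega(u^j_t)=-t,\qquad\M_\omega(u^j_t)\le\lambda t.
\end{equation}
\end{lemma}

\begin{proof}
Choose $u^j\in\cH(\omega)$ with $\sup u^j=0$ and $\M_\omega(u^j)-\lambda\J_\omega(u^j)\le-j$, and put $L_j\doteq-\E_\omega(u^j)$. We have $\J_\omega(u^j)\le L_j$, and $\M_\omega(u^j)\ge-CL_j$ by \eqref{eq:neg}. Hence $L_j\to\infty$ and $\M_\omega(u^j)\le\lambda L_j$.

Let $U^j=(u^j_t)_{0\le t\le L_j}$ be the weak geodesic from $0$ to $u^j$. It is convex in $t$, so $u^j_t\le0$. The constant path $u^j$ is a competitor in its definition, so $u^j_t\ge u^j$. Together with Theorem~\ref{thm:BB}, this proves \eqref{eq:segments}.

As $\sup u^j_t=0$, the $u^j_t$ are uniformly bounded in $L^1(X)$. A subsequence of $(U^j)$ therefore converges in $L^1_{\mathrm{loc}}(X\times\D^*)$ to an $S^1$-invariant $\omega$-psh function $U\le0$. Being bounded above, $U$ extends to $X\times\D$. After a further extraction, $u^j_t\to u_t$ in $L^1(X)$ for almost every $t$. By Theorem~\ref{thm:skoda} and Fatou's lemma, $\int e^{-mu_t}\dd\mu$ is essentially bounded on bounded intervals of $t$. So $e^{-mU}$ is locally integrable on $X\times\D^*$.
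\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $U$ from Lemma~\ref{lem:limit}, and $\ia_m$, $W_m$, $m_0$ from Proposition~\ref{prop:demailly}. Put
\[
\varphi_m\doteq\frac{\varphi_{\ia_m}}{m+m_0},\qquad w_{m,t}\doteq\frac{W_{m,t}}{m+m_0}.
\]

\smallskip
\noindent\emph{Step 1: the potential $\varphi$.}
By (ii), the ray $(w_{m,t})_t$ is compatible with the divisor $D_m\doteq-G_m/(m+m_0)$ of $\varphi_m$. After cutting it off, we obtain a smooth form in $\alpha+D_m$. By (i), this form is semipositive near $\cX_0$ and on every fibre. Hence $\varphi_m\in\PL\cap\PSH(\alpha)$. Since $\ia_{2m}\subseteq\ia_m^2$ and $\varphi_{\ia_m}\le0$, we have
\[
\varphi_{2m}\le\frac{2\varphi_{\ia_m}}{2m+m_0}\le\varphi_m.
\]
By Hartogs' lemma, $\sup u_t=0$ for almost every $t$. If $\ia_m\subseteq(\tau)$, then (ii) would give $W_m\le-t+O(1)$, contradicting (iii). So $\varphi_m(\vtriv)=0$. It follows that, along the powers of $2$, the $\varphi_m$ decrease to a function $\varphi\in\PSH(\alpha)$.

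\smallskip
\noindent\emph{Step 2: the potential to compare with.}
Fix a test configuration $\cY$ and a function $F$ compatible with $K^{\log}_\cY$. Then fix $m$, and write $W_t$ and $w_t$ for $W_{m,t}$ and $w_{m,t}$. Below, $C$ depends only on $(X,\omega)$, $\lambda$ and $m_0$, while $C_\cY$ may also depend on $\cY$ and $F$. Neither depends on $m$ or $t$.

By (iv) and Lemma~\ref{lem:disc}, there are arbitrarily large times $t\ge1$ at which the conclusion of Lemma~\ref{lem:limit} holds and
\[
\int_Xe^{W_t-mu_t}\dd\mu<e^t,\qquad\int_Xe^{f_t}\dd\mu<e^{t/m}.
\]
Fix such a $t$. By Theorem~\ref{thm:skoda}, the functions $e^{W_t-mu^j_t}$ are bounded in $L^2(\mu)$. They converge in measure to $e^{W_t-mu_t}$, hence also in $L^1(\mu)$. Furthermore, (iii) gives $u_t\le w_t+c_m/m$, to which we apply Hartogs' lemma. For $j$ large, $u\doteq u^j_t$ therefore satisfies \eqref{eq:segments} and
\begin{equation}\label{eq:u}
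\int_Xe^{W_t-mu}\dd\mu\le e^t,\qquad u-c\le w_t\le0,
\end{equation}
where $c\doteq1+c_m/m$ does not depend on $t$.

\smallskip
\noindent\emph{Step 3: the energy.}
By \eqref{eq:segments} and \eqref{eq:neg}, we have $\Ent_\mu(u)\le Ct$. Using \eqref{eq:E}, and then \eqref{eq:jensen}, \eqref{eq:u} and \eqref{eq:neg}, we obtain
\begin{align*}
(m+m_0)\bigl(\E_\omega(w_t)-\E_\omega(u)\bigr)&\le\int_X(W_t-mu)\MA(u)+m_0\int_X(-u)\MA(u)\\
&\le\Ent_\mu(u)+t+m_0(n+1)t\le Ct.
\end{align*}
Since $\E_\omega(u-c)=-t-c$ and $u-c\le w_t$, this gives
\begin{equation}\label{eq:gap}
0\le\gamma\doteq\E_\omega(w_t)+t+c\le\frac{Ct}m+c.
\end{equation}
Divide by $t$ and let $t\to\infty$ through the times of Step~2. By Lemma~\ref{lem:slope},
\begin{equation}\label{eq:Em}
-1\le\E_\alpha(\varphi_m)\le-1+\frac Cm.
\end{equation}

\smallskip
\noindent\emph{Step 4: the Mabuchi functional.}
Apply Lemma~\ref{lem:compare} to $u-c\le w_t$, with the function $f_t$ and the form $\Omega|_{\cY_\tau}$ of Lemma~\ref{lem:disc}. The class of this form on $X$ does not depend on $\tau$, and $\sup|f_t|\le C_\cY t$. By \eqref{eq:gap}, each of the functionals $\E_\omega$, $\E^\eta_\omega$ and $\int f_t\MA$ thus takes values at $w_t$ and at $u-c$ that differ by at most $C_\cY t/\sqrt m+o(t)$. Here $o(t)$ refers to $t\to\infty$ with $m$ and $\cY$ fixed. On the other hand, \eqref{eq:jensen} gives $\int f_t\MA(u)\le\Ent_\mu(u)+t/m$. As $\M_\omega(u-c)=\M_\omega(u)\le\lambda t$, it follows that
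\[
\underline s\,\E_\omega(w_t)+\E^\eta_\omega(w_t)+\int_Xf_t\MA(w_t)\le\lambda t+\frac{C_\cY t}{\sqrt m}+o(t).
\]
Divide by $t$, and apply Lemma~\ref{lem:slope} on a test configuration that dominates $\cY$ and carries $D_m$. We get
\begin{equation}\label{eq:Mm}
\M^\cY_\alpha(\varphi_m)\le\lambda+\frac{C_\cY}{\sqrt m}.
\end{equation}

\smallskip
\noindent\emph{Step 5: the limit.}
Let $m\to\infty$ along the powers of $2$, and use Lemma~\ref{lem:dini}. By \eqref{eq:Em}, $\E_\alpha(\varphi)=-1$, so $\varphi\in\cE^1(\alpha)$. By \eqref{eq:Jna} and $\varphi_m(\vtriv)=0$, we have $\J_\alpha(\varphi)=1$. By \eqref{eq:Mm}, $\M^\cY_\alpha(\varphi)\le\lambda$. The function $\varphi$ does not depend on $\cY$, so \eqref{eq:sup} gives $\M_\alpha(\varphi)\le\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that $\M_\alpha\ge\delta\J_\alpha$ on $\cE^1(\alpha)$, with $\delta>0$. Then the conclusion of Theorem~\ref{thmB} fails for $\lambda=\delta/2$. So $\M_\omega-\frac\delta2\J_\omega$ is bounded below on $\cH(\omega)$, and Theorem~\ref{thm:CC} applies.
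\end{proof}

\appendix

\section{Demailly's approximation on $X\times\D$}\label{apx}

We prove Proposition~\ref{prop:demailly} by the method of \cite[Section~3]{Dem92}. We cover only the factor $X$, which keeps the construction $S^1$-invariant.

\subsection{The ideals}

The ideal $\ia_m$ is coherent by Nadel's theorem (see \cite[Chapter~5]{Dem12}), and trivial over $\D^*$ by assumption. It therefore contains a power of $\tau$. Being $S^1$-invariant, it splits into weight spaces, and so it is a flag ideal. The inclusion $\ia_{2m}\subseteq\ia_m^2$ is a case of the subadditivity theorem $\cJ(U+U')\subseteq\cJ(U)\cdot\cJ(U')$ of \cite{DEL00}.

\subsection{Local Bergman kernels}

Cover $X$ by finitely many coordinate balls $B_j$ such that $\omega=\ddc\rho_j$ near $\overline{B_j}$. Choose $\chi_j\in C^\infty_c(B_j)$ with $\sum\chi_j^2=1$. Let $(\sigma_{j,\ell})_\ell$ be an orthonormal basis of the holomorphic functions on $B_j\times\D$ for the norm
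\[
\|\sigma\|_j^2\doteq\int_{B_j\times\D}|\sigma|^2e^{-m(U+\rho_j)},
\]
where we integrate against the product of $\mu$ and Lebesgue measure. Put
\[
\kappa_j\doteq e^{-m\rho_j}\sum_\ell|\sigma_{j,\ell}|^2=e^{-m\rho_j}\sup_{\|\sigma\|_j\le1}|\sigma|^2.
\]
The second expression shows that $\kappa_j$ is $S^1$-invariant. We use the standard facts that the series converges locally uniformly, that the $\sigma_{j,\ell}$ generate $\ia_m$ \cite[Chapter~5]{Dem12}, and that $\kappa_j\ge C^{-1}e^{mU}$ by the Ohsawa--Takegoshi theorem \cite[Proposition~3.1]{Dem92}. In particular, $\log\kappa_j$ is smooth and $m\omega$-psh on $B_j\times\D^*$.

We claim that, with $C$ independent of $m$,
\begin{equation}\label{eq:overlap}
\kappa_j\le C\kappa_k\qquad\text{on }(\supp\chi_j\cap\supp\chi_k)\times\D.
\end{equation}
Let $p=(x,\tau)$ be a point of this set. In the coordinates of $B_k$, take a ball $B\subseteq B_j\cap B_k$ centred at $x$, with radius independent of $x$. Take a cutoff function $\xi\in C^\infty_c(B)$ equal to $1$ on the ball of half the radius, with uniformly bounded gradient. On $B$ we have $\rho_j-\rho_k=2\operatorname{Re}h$ with $h$ holomorphic. If $\|\sigma\|_j\le1$, then $\sigma'\doteq\sigma e^{-mh}$ satisfies $|\sigma'|^2e^{-m\rho_k}=|\sigma|^2e^{-m\rho_j}$ on $B\times\D$.

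By H\"ormander's theorem \cite[Theorem~4.4.2]{Hor90}, we can solve $\bar\partial s=\sigma'\bar\partial\xi$ on $B_k\times\D$ with an $L^2$ estimate for the psh weight
\[
m(U+\rho_k)+(n+1)\log|\cdot-p|^2.
\]
The constant in this estimate depends only on the domain. The last term of the weight is uniformly bounded above, and uniformly bounded below where $\bar\partial\xi\ne0$. Hence $\|s\|_k\le C$. Moreover $s$ is holomorphic near $p$, and the pole of the weight forces $s(p)=0$. Thus $\xi\sigma'-s$ is holomorphic on $B_k\times\D$, has norm at most $C$, and equals $\sigma'(p)$ at $p$. This proves \eqref{eq:overlap}.

\subsection{Gluing}

Put $W_m\doteq\log\sum_j\chi_j^2\kappa_j$ and $q_j\doteq\chi_j^2\kappa_je^{-W_m}$. Then $\sum q_j=1$, and $q_j\le C\chi_j^2$ by \eqref{eq:overlap}. We also have $\chi_j^2\,\ddc\log\chi_j^2\ge-C\omega$ where $\chi_j\ne0$. By convexity of $(y_j)\mapsto\log\sum e^{y_j}$,
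\[
\ddc W_m\ge\sum_{\chi_j\neq0}q_j\bigl(\ddc\log\kappa_j+\ddc\log\chi_j^2\bigr)\ge-(m+m_0)\,\omega,
\]
with $m_0$ independent of $m$. The computation is valid on the dense open subset of $X\times\D^*$ where each $\chi_j$ is either nonzero or locally zero. By continuity, (i) holds everywhere.

Let $g$ be a monomial equation of $G_m$ on a small polydisc in $\cX$ lying over a compact subset of $B_j\times\D$. The functions $\sigma_{j,\ell}/g$ are holomorphic and have no common zero. Since $|g|$ is constant on the distinguished boundary, the maximum principle bounds the partial sums of $\sum_\ell|\sigma_{j,\ell}/g|^2$. The sum is therefore smooth and positive. So is $e^{W_m}/|g|^2$, which proves (ii).

We have $W_m\ge mU-C$, and $W_m$ is bounded above for $t\ge1$. Subtracting a constant from $W_m$ gives (iii).

Finally, by (ii) and the properness of $\cX\to X\times\Pro$, we have locally $e^{W_m}\le C\sum|g_i|^2$, where the $g_i$ are finitely many generators of $\ia_m$. By the definition of $\ia_m$, the function $e^{W_m-mU}$ is thus locally integrable on $X\times\D$. The radial part of Lebesgue measure on $\D$ is $\pi e^{-t}\dd t$, so this is (iv). \qed

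\end{document}
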